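\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bz}{\bar{z}}
\allowdisplaybreaks

\title{Overpartition Rank Differences Modulo 7 By Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Jennings-Shaffer's formulas for the overpartition rank
differences modulo $7$. The proof uses Liouville's theorem and the three-term relation of
Weierstrass. It needs no Maass forms, no modular transformations, and no computer.
We also find that the $55$ products in the formulas can be replaced by ten products and
their images under a symmetry of order three.
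\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers.
We obtain an overpartition by choosing, for each part size that occurs, whether to
overline its first occurrence. Thus $3$ has the eight overpartitions
$3$, $\overline{3}$, $2+1$, $\overline{2}+1$, $2+\overline{1}$, $\overline{2}+\overline{1}$,
$1+1+1$, and $\overline{1}+1+1$. Subtracting the number of parts from the largest part
gives Dyson's rank, which for these eight is $2,2,0,0,0,0,-2,-2$.

Write $\overline{N}(m,n)$ for the number of overpartitions of $n$ of rank $m$, and
$\overline{N}(r,7,n)$ for the number whose rank is $r$ modulo $7$. We take $\tau$ in the upper
half plane and put $q^t=\exp(2\pi i\tau t)$ for all complex $t$. We use the notation
\[
(a_1,\dots,a_k;q)_\infty=\prod_{i=1}^k\prod_{n=0}^\infty(1-a_iq^n),
\qquad
j(X;q)=(X,q/X,q;q)_\infty .
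\]
By \cite{Lovejoy}, the rank generating function is
\begin{equation}\label{EqRank}
\mathcal{O}(\xi;\tau)=\sum_{n=0}^\infty\sum_{m\in\mathbb{Z}}\overline{N}(m,n)\xi^mq^n
=\frac{1}{\varphi}\sum_{n\in\mathbb{Z}}
\frac{(1-\xi)(1-\xi^{-1})(-1)^nq^{n^2+n}}{(1-\xi q^n)(1-\xi^{-1}q^n)},
\end{equation}
where $\varphi=(q;q)_\infty/(-q;q)_\infty=\sum_{n\in\mathbb{Z}}(-1)^nq^{n^2}$.

Atkin and Swinnerton-Dyer \cite{ASD} found the rank differences of partitions modulo $5$ and $7$
by working with Lambert series. Lovejoy and Osburn \cite{LO1} carried this method over to
overpartitions modulo $3$ and $5$, and in \cite{LO2} they proposed extending it to the modulus $7$.
The formulas modulo $7$ were found and proved by Jennings-Shaffer \cite{JS}. He noted that
Lambert series could be used, but his proof rests on the fact, due to Bringmann and Lovejoy
\cite{BL}, that $\mathcal{O}$ can be completed to a harmonic Maass form. He computes multiplier
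systems and non-holomorphic parts, bounds orders at the cusps of $\Gamma_0(98)\cap\Gamma_1(14)$,
of which there are $48$, and applies the valence formula after checking $110$ coefficients.
More recently Lovejoy and Osburn \cite{LO3}, following Hickerson and Mortenson \cite{HM}, gave
formulas for every modulus in terms of Appell--Lerch series; see also \cite{AOS}. These reduce a
proposed dissection to an identity between modular forms, which must then be verified.

We give a proof of Jennings-Shaffer's theorem that can be checked entirely by hand.
The statement below is \cite[Theorem 1.1]{JS}, with the terms in the same order and a common
factor $D$ taken out. The coefficient printed there as $A(-8,0-6)$ is read as $A(-8,0,-6)$.

\begin{theorem}\label{TheoremMain}
Let $\zeta$ be a primitive seventh root of unity and put
\[
A(a,b,c)=a(\zeta+\zeta^6)+b(\zeta^2+\zeta^5)+c(\zeta^3+\zeta^4).
\]
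Let $J_0=(q^{14};q^{14})_\infty$, let $J_k=(q^k,q^{14-k};q^{14})_\infty$ for $1\le k\le7$, and let
\[
D=\frac{J_0}{(J_1J_2\cdots J_7)^3},\qquad
\Sigma_s=\frac{1}{J_0J_7}\sum_{n\in\mathbb{Z}}\frac{(-1)^nq^{7n(n+1)}}{1-q^{7n+s}}.
\]
Then $\mathcal{O}(\zeta;\tau)=\sum_{d=0}^6q^dR_d(q^7)$, where
\begin{align*}
R_0(q)&=D\big\{A(-16,-8,-8)J_4^2J_5^2J_6^2J_7+A(-1,1,-1)J_4^3J_6J_7^3+A(1,-1,-1)J_3J_5^3J_7^3
\\&\qquad+A(-5,-1,-3)J_2J_6^3J_7^3+A(20,8,12)J_3J_4J_6^3J_7^2+A(-3,-5,-1)qJ_3J_4^4J_5J_7
\\&\qquad+A(4,4,0)qJ_3^3J_5^2J_7^2+A(3,5,1)q^2J_3^5J_5J_7\big\},
\\
R_1(q)&=D\big\{A(2,-4,2)J_4^3J_5J_6J_7^2+A(18,6,10)J_3J_5^4J_7^2+A(-12,-2,-8)J_3J_4J_5J_6^3J_7
\\&\qquad+A(18,6,10)qJ_3J_4^4J_5^2+A(-18,-6,-10)q^2J_3^5J_5^2+A(-10,-2,-6)J_2J_5J_6^3J_7^2
\\&\qquad+A(-12,-2,-8)qJ_2J_3^2J_6^3J_7\big\},
\\
R_2(q)&=D\big\{A(12,10,6)J_4^3J_5^2J_6J_7+A(-30,-6,-18)J_3J_4J_5^2J_6^3+A(-14,-6,-10)J_3J_4^2J_6^2J_7^2
\\&\qquad+A(16,2,10)J_3^2J_6^4J_7+A(1,-1,1)qJ_3^2J_4^3J_5J_6+\tfrac12A(37,-1,25)J_2J_5^2J_6^3J_7
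\\&\qquad+A(-1,-3,-1)qJ_2J_3J_4^2J_5J_6J_7+A(-2,2,-2)qJ_2^2J_5^3J_6^2\big\}
\\&\quad+\frac{A(1,-1,1)J_0}{2}\left(\frac{J_3^3J_4^2J_5}{J_1^3J_6^3J_7^2}
+\frac{2J_2J_3J_4^3}{J_1^3J_6J_7^3}-\frac{4J_2^2J_4^3J_5^2}{J_1^3J_3J_6^2J_7^3}\right),
\\
R_3(q)&=D\big\{A(8,-8,8)J_4^3J_5^3J_6+A(-8,8,-8)J_3J_5^6+A(-40,8,-32)J_3J_4^2J_5J_6^2J_7
\\&\qquad+A(28,-2,20)J_3^2J_5^2J_7^3+A(20,6,12)qJ_3^4J_5J_7^2+A(8,-8,8)J_2J_5^3J_6^3
\\&\qquad+A(-8,-6,-4)qJ_2J_3J_4^3J_7^2\big\}+A(-8,0,-6)q\Sigma_2,
\\
R_4(q)&=D\big\{A(-4,-4,-2)J_4^4J_5^2J_7+A(2,-2,2)J_3J_4^3J_6J_7^2+A(-6,2,-6)J_3^2J_5^3J_7^2
\\&\qquad+A(-10,-2,-8)qJ_3^2J_4^4J_5+A(4,4,2)qJ_3^4J_5^2J_7+A(10,2,8)q^2J_3^6J_5
\\&\qquad+A(10,2,6)J_2J_3J_6^3J_7^2\big\},
\\
R_5(q)&=D\big\{A(24,12,16)J_4^4J_5^3+A(8,8,6)J_3J_4^3J_5J_6J_7+A(-8,-8,-6)J_3^2J_4J_5J_6^3
\\&\qquad+A(-24,-12,-16)qJ_3^3J_4^3J_6+A(-24,-8,-18)J_2J_4^2J_5J_6J_7^2+A(0,-4,0)J_2J_3J_5J_6^3J_7
\\&\qquad+A(16,4,10)qJ_2J_3^3J_6^3\big\}+A(6,4,4)q\Sigma_3,
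\\
R_6(q)&=D\big\{A(-40,-8,-24)J_3J_4^3J_5^2J_6+A(2,4,0)J_3J_4^4J_7^2+A(18,4,12)J_3^2J_5^5
\\&\qquad+A(40,8,24)J_3^2J_4^2J_6^2J_7+A(-18,-4,-12)J_3^3J_5J_7^3+A(6,-4,4)J_2J_4^2J_5^2J_6J_7
\\&\qquad+A(-18,-4,-12)J_2J_3J_5^2J_6^3+A(22,4,12)qJ_2J_3^2J_4^2J_5J_6\big\}+A(8,2,4)\Sigma_1 .
\end{align*}
\end{theorem}

As explained in \cite{JS}, replacing each $A(a,b,c)$ in $R_d(q)$ by its $r$-th argument gives the
generating function of $\overline{N}(r,7,7n+d)-\overline{N}(0,7,7n+d)$.

Our first step is that of \cite{ASD,LO1}. We remove the Lambert series, which leaves a few products
divided by $\varphi$. The new part is the division by $\varphi$. We find three theta quotients with
\[
x+y+z=1,\qquad \frac1x+\frac1y+\frac1z=2,
\]
in terms of which the division is a short piece of algebra. A substitution that permutes $x,y,z$
cyclically reduces the seven residue classes to three. Symmetries of this kind were found for the
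rank of partitions by Garvan and Sarma \cite{GS}, using modular transformations. Here the symmetry
is purely formal.

\section{Preliminaries}

Let $\eta=q^{49/12}(q^{98};q^{98})_\infty$. For complex $t$ let
\[
F_t=q^{(t-7)^2/4}j(q^{7t};q^{98})=\sum_{n\in\mathbb{Z}}(-1)^nq^{(14n+t-7)^2/4},
\]
where the second equality is Jacobi's triple product identity. For $t=1,\dots,7$ these are the
functions of Biagioli \cite{Biagioli} that appear in \cite{JS}. We have $F_{-t}=F_{t+14}=-F_t$,
so $F_{14-t}=F_t$. Also $F_t\sim\eta^3(1-q^{7t})$ as $t\to0$.

With $\psi=q^{49/8}(q^{98};q^{98})_\infty^2/(q^{49};q^{49})_\infty$, so that $\psi^2=\eta^3/F_7$, we set
\begin{equation}\label{EqPC}
P_t=F_tF_{7-t}=\psi\,q^{(2t-7)^2/8}j(q^{7t};q^{49}),\qquad
C_t=\frac{F_7F_{2t}}{P_t}=\psi^{-1}q^{(2t-7)^2/8}j(-q^{7t};q^{49}).
\end{equation}
Then $P_{-t}=P_{t+7}=-P_t$, $C_{-t}=C_{t+7}=C_t$, and $C_0=2$.

Both $F_t$ and $P_t$ have the form $\theta_t=c_1e^{c_2t^2}\vartheta_1(c_3t)$, where $\vartheta_1$ is
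Jacobi's odd theta function. Every such function satisfies the three-term relation of Weierstrass
\cite[Chapter XX]{WW},
\begin{equation}\label{EqW}
\theta_{a+c}\theta_{a-c}\theta_{b+d}\theta_{b-d}
=\theta_{a+b}\theta_{a-b}\theta_{c+d}\theta_{c-d}+\theta_{a+d}\theta_{a-d}\theta_{b+c}\theta_{b-c}.
\end{equation}

For the coefficients we use
\[
\lambda_s=\frac27\cdot\frac{1-\zeta}{1+\zeta}\,(\zeta^{2s}-\zeta^{-2s}),
\qquad [a,b,c]=a\lambda_1+b\lambda_2+c\lambda_4 .
\]
Since $1=A(-1,-1,-1)$, we find that
\begin{equation}\label{EqLambda}
7\lambda_1=A(8,2,4),\qquad 7\lambda_2=A(8,0,6),\qquad 7\lambda_3=-7\lambda_4=A(6,4,4).
\end{equation}

Let $\sigma$ be the substitution that fixes $\eta$ and multiplies the index of every $F_k$ and
$\lambda_s$ by $9$. It fixes $F_7$ and acts by
\[
F_1\mapsto F_5\mapsto-F_3\mapsto F_1,\qquad
F_2\mapsto-F_4\mapsto-F_6\mapsto F_2,\qquad
[a,b,c]\mapsto[c,a,b].
\]
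It sends $P_k$ to $P_{9k}$ and $C_k$ to $C_{9k}$. We write $\Tr=1+\sigma+\sigma^2$.

The substitution acts on expressions rather than on functions. However, each relation in the next
three propositions comes from choosing integer parameters in a general identity, and multiplying the
parameters by $9$ gives its image under $\sigma$. We may therefore apply $\sigma$ to any algebraic
consequence of these relations.

We now define
\[
x=\frac{F_1F_6}{F_4F_7},\qquad y=-\frac{F_2F_5}{F_6F_7},\qquad z=\frac{F_3F_4}{F_2F_7},
\qquad u=\frac yz,\qquad v=\frac zx,\qquad w=\frac xy,
\]
and write $\bx=1-x$, $\by=1-y$, $\bz=1-z$. Under $\sigma$ we have $x\mapsto y\mapsto z\mapsto x$
and $u\mapsto v\mapsto w\mapsto u$.

\begin{proposition}\label{PropXYZ}
We have
\begin{gather}
\bx=\frac{F_1F_5F_6}{F_2F_3F_7},\qquad \by=\frac{F_2F_3F_5}{F_1F_4F_7},\qquad
\bz=-\frac{F_1F_3F_4}{F_5F_6F_7},\label{EqBars}\\
x+y+z=1,\qquad xy+yz+zx=2xyz.\label{EqCurve}
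\end{gather}
\end{proposition}
\begin{proof}
For $\theta=F$, the cases $(a,b,c,d)=(5,3,2,1)$ and $(6,5,4,0)$ of \eqref{EqW} are
\[
F_2F_3F_4F_7=F_1F_2F_3F_6+F_1F_4F_5F_6,\qquad F_2F_4F_5^2=F_1F_3F_4^2+F_1F_5F_6^2 .
\]
The first gives $\bx$, and $\sigma$ then gives $\by$ and $\bz$. The second, divided by
$F_4F_5F_6F_7$, says $-y=-\bz+x$. Finally \eqref{EqBars} shows $\bx\by\bz=xyz$, which expands
to the last equation.
\end{proof}

The following rearrangements of \eqref{EqCurve} hold under every permutation of $x,y,z$:
\begin{equation}\label{EqRules1}
\bx\by=z+xy,\qquad \frac{xy}{z}=2xy-x-y,\qquad \frac{xy}{\bz}=2xy+z,\qquad \frac{x\bx}{z}=2xy-y.
\end{equation}
We also use the following, along with their images under $\sigma$:
\begin{equation}\label{EqRules2}
\frac yx=2y-1-u,\qquad \frac1x=2y-u+v,\qquad \frac{y}{\bz}=1-\frac{x}{\bz}=2y+v.
\end{equation}
Only one relation involving $\eta$ is needed.

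\begin{proposition}\label{PropK}
Let $K=1+2y\by/z=1-2x+4xy$. Then $\eta^{12}K=F_1^2F_2^3F_3^2F_5^4F_6$.
\end{proposition}
\begin{proof}
In \eqref{EqW} we take $\theta=P$ and add $1/(14\tau)$ to both $a$ and $b$, which changes the signs
of $q^{7a}$ and $q^{7b}$. By \eqref{EqPC} the result is
\[
\psi^8\left(C_{a+d}C_{a-d}C_{b+c}C_{b-c}-C_{a+c}C_{a-c}C_{b+d}C_{b-d}\right)
=P_{a+b}P_{a-b}P_{c+d}P_{c-d}.
\]
The case $(3,2,3,1)$ is $\psi^8C_1C_2^2C_3(1-2C_1/C_2^2)=P_1P_2^2P_3$. This is the proposition,
because $C_1/C_2^2=-y\by/z$ and $\psi^8=\eta^{12}/F_7^4$.
\end{proof}

Let $Z_t=F_t'/(F_0'F_t)$, where the prime denotes differentiation in $t$. This function is odd and
has period $14$, so $Z_7=0$. We let $\sigma$ send $Z_k$ to $Z_{9k}$. The next identity is classical.

\begin{proposition}\label{PropZ}
Whenever the denominator is non-zero,
\[
Z_a+Z_b+Z_c-Z_{a+b+c}=\frac{F_{a+b}F_{b+c}F_{c+a}}{F_aF_bF_cF_{a+b+c}}.
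\]
\end{proposition}
\begin{proof}
For generic $b$ and $c$, both sides are elliptic functions of $a$. Their only poles are simple ones at
$a=0$ and $a=-b-c$, with residues $1/F_0'$ and $-1/F_0'$. Both sides vanish at $a=-b$, so they are
equal. The remaining cases follow by continuity.
\end{proof}

In Section 3 we separate the Lambert series from $\mathcal{O}(\zeta;\tau)$. In Section 4 we divide by
$\varphi$ and obtain a symmetric form of the dissection. In Section 5 we identify this form with the one in
Theorem \ref{TheoremMain}.

\section{Separating the Lambert Series}

By \eqref{EqLambda}, the Lambert series in Theorem \ref{TheoremMain} contribute
\[
\mathcal{L}=7\sum_{s=1}^3(-1)^{s+1}\lambda_s\frac{q^{7s-s^2}}{F_7}
\sum_{n\in\mathbb{Z}}\frac{(-1)^nq^{49n(n+1)}}{1-q^{49n+7s}}
\]
to $\sum_dq^dR_d(q^7)$. For an integer $l$ we set
\[
e_l=\sum_{n\equiv l\ (\mathrm{mod}\ 7)}(-1)^nq^{n^2}=(-1)^lF_{7-2l},\qquad
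L_l(t)=\sum_{n\equiv l\ (\mathrm{mod}\ 7)}\frac{(-1)^nq^{n^2-t^2}}{1-q^{7(n-t)}}.
\]
In particular $\sigma e_l=e_{9l}$, and
\begin{equation}\label{EqPhi}
\varphi=e_0+2e_1+2e_2+2e_3=F_7-2F_5+2F_3-2F_1 .
\end{equation}
The following is a form of \cite[Lemma 4.1]{LO1}, which is itself a case of \cite[Theorem 2.1]{Chan}.
We include a proof.

\begin{proposition}\label{PropLambert}
If $7\nmid l$, then
\[
L_l(t)+L_{-l}(t)-\frac{2e_l}{F_7}L_0(t)=\Pi_l(t),\qquad\text{where}\qquad
\Pi_l(t)=-\frac{\eta^3e_lP_l^2C_t}{P_tP_{t+l}P_{t-l}}.
\]
\end{proposition}
\begin{proof}
Call the left side $\Lambda(t)$. Replacing $n$ by $n+7$ gives
\[
L_l(t)+L_l(t+7)=q^{-t^2}e_l+q^{-t^2-7t}\sum_{n\equiv l\ (\mathrm{mod}\ 7)}(-1)^nq^{n^2+7n}.
\]
The last sum is odd in $l$, as we see from $n\mapsto-7-n$. Hence $\Lambda(t+7)=-\Lambda(t)$, and
the same is true of $\Pi_l$. Both $q^{t^2}\Lambda(t)$ and $q^{t^2}\Pi_l(t)$ are meromorphic functions
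of $X=q^{7t}$. Thus $\Lambda/\Pi_l$ is an elliptic function on $\mathbb{C}^\times/q^{49\mathbb{Z}}$.

The poles of $\Lambda$ are at most simple and lie at $X=1,q^{\pm7l}$, where $\Pi_l$ also has poles.
The only zero of $\Pi_l$ is a simple one at $X=-1$. So $\Lambda/\Pi_l$ has at most one simple pole,
and is therefore constant. As $t\to0$, both $\Lambda$ and $\Pi_l$ are asymptotic to $2e_l/(F_7(1-X))$.
\end{proof}

\begin{proposition}\label{PropProducts}
We have $\varphi\cdot(\mathcal{O}(\zeta;\tau)-\mathcal{L})=\eta^3\Tr(S_0+S_1+S_3)$, where
\[
S_0=[7,14,0]\frac{F_3}{F_4F_7}-\frac12[5,3,-1]\frac{F_2}{F_4^2},\qquad
S_1=[7,0,0]\frac{F_3F_4F_7}{F_1F_5F_6^2},\qquad
S_3=-[7,0,0]\frac{F_2^3F_5^2F_7}{F_1^3F_4F_6^3}.
\]
\end{proposition}
\begin{proof}
Partial fractions give
\[
\frac{(1-\zeta)(1-\zeta^{-1})Y}{(1-\zeta Y)(1-\zeta^{-1}Y)}
=\frac{1-\zeta}{1+\zeta}\sum_{r=1}^6\frac{(\zeta^r-\zeta^{-r})Y^r}{1-Y^7}
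=\frac72\sum_{s=1}^3\lambda_s\frac{Y^{2s}-Y^{7-2s}}{1-Y^7}.
\]
We use this in \eqref{EqRank} with $Y=q^n$, letting $Y\to1$ when $n=0$. Replacing $n$ by $-n$ in
the terms from $Y^{7-2s}$, we get
\[
\varphi\,\mathcal{O}(\zeta;\tau)=7\sum_{s=1}^3\lambda_s
\Bigg(\frac12-\frac{2s}{7}+\sum_{n\ne0}\frac{(-1)^nq^{n^2+2sn}}{1-q^{7n}}\Bigg).
\]
The constant term of the Laurent series of $q^{s^2-t^2}/(1-q^{7(s-t)})$ at $t=s$ is
$\frac12-\frac{2s}7$. So the expression in parentheses is $(-1)^s$ times the constant term at $t=s$ of
\[
\sum_{l=-3}^3L_l(t)=\frac{\varphi}{F_7}L_0(t)+\Pi_1(t)+\Pi_2(t)+\Pi_3(t).
\]
Here we have used Proposition \ref{PropLambert} and \eqref{EqPhi}. After $n\mapsto-n$, the terms with
$L_0$ contribute $\varphi\mathcal{L}$. If $\eta^3c(s,l)$ denotes $(-1)^s$ times the constant term of
$\Pi_l$ at $t=s$, then
\[
\varphi\cdot(\mathcal{O}(\zeta;\tau)-\mathcal{L})=7\eta^3\sum_{s=1}^3\sum_{l=1}^3\lambda_sc(s,l).
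\]
The summand is even and has period $7$ in each of $s$ and $l$. We may thus sum instead over
$s=1,9,81$ and $l=s,2s,3s$. For $s=1$, substitution gives $7\lambda_1c(1,2)=S_3$ and
$7\lambda_1c(1,3)=S_1$. Since $P_{t-1}=F_0'F_7(t-1)+O((t-1)^3)$, we also have
\[
c(1,1)=\frac{e_1P_1^2}{F_0'}\,\frac{d}{dt}\frac{F_{2t}}{P_t^2P_{t+1}}\bigg|_{t=1}
=2Z_1-Z_2-Z_5-2Z_6 .
\]
For $s=9$ and $s=81$ the calculation is the same with all indices multiplied by $s$, so it gives the
images of these terms under $\sigma$ and $\sigma^2$.

It remains to show $\Tr(7\lambda_1c(1,1))=\Tr S_0$. The cases $(2,-4,7)$ and $(4,4,-2)$ of
Proposition \ref{PropZ} are
\[
\alpha:=Z_2-Z_4-Z_5=\frac{F_3}{F_4F_7},\qquad \beta:=2Z_4-Z_2-Z_6=-\frac{F_2}{F_4^2}.
\]
We have $\sigma^2\alpha=Z_1-Z_2-Z_6$, $\sigma\beta=Z_2-Z_4-2Z_6$, and $\sigma^2\beta=2Z_2+Z_4+Z_6$. Hence
\[
7c(1,1)=7\alpha+14\sigma^2\alpha+\tfrac12(5\beta+3\sigma^2\beta-\sigma\beta).
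\]
The claim follows, since $\Tr(\lambda_1\sigma^2\gamma)=\Tr(\lambda_2\gamma)$ and
$\Tr(\lambda_1\sigma\gamma)=\Tr(\lambda_4\gamma)$ for any $\gamma$.
\end{proof}

\section{A Symmetric Form of the Dissection}

We define
\begin{align*}
B_0&=-F_2F_3F_4^2F_6F_7^3/F_5,& f&=\tfrac12[-5,-3,1]+[-2,-4,6]xy,\\
B_1&=F_2F_3F_4^2F_6F_7^2,& n_1&=[7,0,0]/x+[4,1,-5]/y+[1,-5,-3]/z+[6,-2,-4]u,\\
B_3&=F_3F_4^3F_6F_7^3/F_5,& n_3&=[9,4,-6]x+[5,-4,-8]y+[5,-4,6]z+[-8,12,24]xy.
\end{align*}
These ten terms were found by simplifying the formulas of \cite{JS}, but the proof below does not
use those formulas.

\begin{proposition}\label{PropSymmetric}
With $\Omega=\eta^{15}/(F_1F_2\cdots F_7)^3$, we have
\[
\mathcal{O}(\zeta;\tau)=\mathcal{L}+\Omega\Tr(B_0f+B_1n_1+B_3n_3).
\]
\end{proposition}
\begin{proof}
We first write out the trace. Applying $\sigma$ and $\sigma^2$ to $B_1,n_1$ and to $B_3,n_3$ gives
\begin{align*}
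B_4&=-F_1F_2F_4F_6^2F_7^2,& n_4&=[0,7,0]/y+[-5,4,1]/z+[-3,1,-5]/x+[-4,6,-2]v,\\
B_2&=F_2^2F_4F_5F_6F_7^2,& n_2&=[0,0,7]/z+[1,-5,4]/x+[-5,-3,1]/y+[-2,-4,6]w,\\
B_5&=-F_1F_2F_6^3F_7^3/F_3,& n_5&=[-6,9,4]y+[-8,5,-4]z+[6,5,-4]x+[24,-8,12]yz,\\
B_6&=F_2^3F_4F_5F_7^3/F_1,& n_6&=[4,-6,9]z+[-4,-8,5]x+[-4,6,5]y+[12,24,-8]zx.
\end{align*}
For any $g$ we have $\sigma(B_0g)=B_0\rho(g)$, where $\rho(g)=(\bx/z)\sigma(g)$. Three orbits of $\rho$ are
\[
(1,\ 1+u,\ 2y+v),\qquad (g_0,g_1,g_2)=(xy,\ y-xy,\ z+xy),\qquad
(h_0,h_1,h_2)=(yz,\ xy+xz,\ yz+2xy^2).
\]
We put $n_0=f+\rho f+\rho^2f$ and $T_d=B_dn_d$. The trace in the proposition is then $T_0+\dots+T_6$,
and $\sigma T_d=T_{4d}$ with indices modulo $7$. By \eqref{EqPhi},
\[
\varphi\cdot(T_0+\dots+T_6)=\Tr(G_0+G_1+G_3),
\]
where
\begin{align*}
G_0&=F_7B_0f+2F_3T_3,\\
G_1&=F_7T_1-2F_5T_0+2F_3T_4-2F_1T_6,\\
G_3&=F_7T_3-2F_5T_2+2F_3T_6-2F_1T_1.
\end{align*}
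Let $U=\eta^3/\Omega$. This is fixed by $\sigma$, so Proposition \ref{PropK} gives
\begin{equation}\label{EqU}
U=F_1F_6B_3K=-F_2F_5B_5\,\sigma K=-F_3F_4B_6\,\sigma^2K .
\end{equation}
By Proposition \ref{PropProducts} and the fact that $\varphi\neq0$, it is enough to prove
\[
G_1=US_1,\qquad G_3=US_3,\qquad \Tr(G_0-US_0)=0.
\]

We divide the first equation by $F_7B_1$ and the second by $yF_7B_3$. By \eqref{EqBars} and
\eqref{EqU} they become
\begin{align}
n_1+2n_0-2xn_4+2un_6&=[7,0,0]\,\frac{\sigma K}{z},\label{EqG1}\\
\frac{n_3}{y}+2\frac{xy}{\bz}n_2-2\frac{\by}{z}n_6+2xn_1&=[7,0,0]\,\frac{\by K}{xz}.\label{EqG3}
\end{align}
We expand everything by \eqref{EqRules1} and \eqref{EqRules2}. On the right,
\[
\frac{\sigma K}{z}=2x+4y-u-w,\qquad
\frac{\by K}{xz}=\Big(2-\frac1y\Big)K=-6x+2y+v+w+8xy.
\]
On the left, $n_0$ is given by the orbits above. In the other terms the four monomials become,
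in order,
\[
\begin{array}{r|llll}
n_1&2y-u+v&2z-v+w&2x+u-w&u\\
xn_4&w&2x-1-w&1&z\\
un_6&y&2xy-x-y&x+u-2xy&xy\\
n_3/y&w&1&2z-1-v&x\\
xyn_2/\bz&4xy+2z-1&2y+v&1-2y-v&x-z-2xy\\
\by n_6/z&x+z&2x-z-w-2xy&2xy-x&x-xy\\
xn_1&1&w&2x-1-w&2xy-x-y
\end{array}
\]
We replace $1$ by $x+y+z$ and collect coefficients. For \eqref{EqG1} we obtain
\[
\begin{array}{c|cccc|c}
&n_1&2n_0&xn_4&un_6&\text{left side}\\\hline
x&[2,-10,-6]&[-4,-8,-2]&[-8,5,-4]&[0,14,0]&[14,0,0]\\
y&[14,0,0]&[2,-10,-20]&[2,-3,-6]&[8,2,4]&[28,0,0]\\
z&[8,2,-10]&[-12,4,-6]&[-2,3,-8]&0&0\\
u&[0,-7,-7]&[1,-5,-3]&0&[-4,6,5]&[-7,0,0]\\
v&[3,-1,5]&[-3,1,-5]&0&0&0\\
w&[3,6,-2]&0&[5,3,-1]&0&[-7,0,0]\\
xy&0&[-24,8,16]&0&[12,-4,-8]&0
\end{array}
\]
and for \eqref{EqG3} we obtain
\[
\begin{array}{c|cccc|c}
&n_3/y&xyn_2/\bz&\by n_6/z&xn_1&\text{left side}\\\hline
x&[-8,12,10]&[-7,-7,0]&[12,-4,6]&[2,-3,1]&[-42,0,0]\\
y&[0,0,-14]&[7,-7,0]&0&[0,7,7]&[14,0,0]\\
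z&[10,-8,-2]&[-3,1,2]&[8,2,4]&[6,5,3]&0\\
v&[-5,4,-6]&[6,-2,3]&0&0&[7,0,0]\\
w&[9,4,-6]&0&[4,8,-5]&[3,6,-2]&[7,0,0]\\
xy&0&[4,8,16]&[-12,4,8]&[12,-4,-8]&[56,0,0]
\end{array}
\]
In each case the last column agrees with the right side.

For the third equation, we have $G_0-US_0=F_7B_0\Delta$ with
\[
\Delta=f-2zn_3+[7,14,0]xzK-\tfrac12[5,3,-1]xK.
\]
By \eqref{EqCurve},
\begin{gather*}
xz=h_1-g_0,\qquad z^2=g_2-h_0-h_1,\qquad 2xyz=h_0+h_1,\\
xzK=g_0+h_0+h_1-h_2,\qquad xK=-1+4g_0+g_1+g_2-2h_2,
\end{gather*}
and so
\begin{align*}
\Delta&=[13,12,-4]g_0+\tfrac12[-5,-3,1]g_1+\tfrac12[-25,13,-23]g_2\\
&\quad+[15,2,4]h_0+[7,-14,0]h_1+[-2,-11,-1]h_2 .
\end{align*}
Without changing $\Tr(B_0\Delta)$ we may replace $[a,b,c]g_1$ by $[b,c,a]g_0$ and $[a,b,c]g_2$ by
$[c,a,b]g_0$, and likewise for the $h_i$. Each of the two lines then sums to zero.
\end{proof}

\section{Proof Of Theorem \ref{TheoremMain}}

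By Proposition \ref{PropSymmetric}, $\mathcal{O}(\zeta;\tau)=\mathcal{L}+\Omega\sum_dB_dn_d$.
So we need only show that the products in $q^dR_d(q^7)$ add up to $\Omega B_dn_d$.
By \eqref{EqLambda},
\begin{align*}
n_0&=A(-6,0,-4)x+A(4,6,2)y+A(-2,0,0)z+A(-1,1,-1)u+A(1,1,1)v-A(16,8,8)xy,\\
n_1&=A(8,2,4)/x+A(10,4,6)/y+A(-2,2,-2)/z+A(8,4,4)u,\\
n_2&=-A(8,2,6)/x-A(10,2,6)/y-A(6,4,4)/z-A(12,4,8)w,\\
n_3&=A(20,6,12)x+A(8,6,4)y-A(4,2,4)z-A(16,16,8)xy,\\
n_4&=A(2,2,2)/x+A(8,0,6)/y-A(2,2,0)/z+A(4,0,4)v,\\
n_5&=A(16,4,10)x+A(0,-4,2)y+A(0,0,2)z+A(8,0,0)yz,\\
n_6&=-A(18,4,12)x-A(2,4,0)y-A(10,4,8)z+A(48,8,32)xz.
\end{align*}

Each monomial $q^m\prod J_k^{m_k}$ inside the braces of $R_d$ has $\sum m_k=7$ and
$\sum m_k(7-k)^2=28+4d+28m$. Its contribution to $q^dR_d(q^7)$, including the factor $D$, is therefore
$\Omega\prod F_k^{m_k}$. For the $i$-th term in the braces, we let $A_i$ be its coefficient and put
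$r_i=B_d^{-1}\prod F_k^{m_k}$. For $d\ne2$ we must show that $\sum A_ir_i=n_d$.

If the $i$-th monomial contains $J_2$, $J_4$, or $J_6$, then \eqref{EqBars} expresses $r_i$ as a signed
monomial in $x,y,z,\bx,\by,\bz$. The other terms combine into such monomials by
\begin{gather*}
F_4^4-F_3^4=F_1F_7^3,\qquad F_5^4-F_2^4=F_3F_7^3,\qquad F_3^2F_5^2-F_1F_5F_7^2=F_2^2F_4^2,\\
F_1F_3(F_5^2+F_1F_7)=F_2^2F_4F_6,\qquad F_1F_5(F_3^2+F_5F_7)=F_2F_4^2F_6,
\end{gather*}
which are the cases $(7,4,3,0)$, $(7,5,2,0)$, $(7,3,2,0)$, $(5,2,1,0)$, and $(5,4,3,0)$ of \eqref{EqW}.
We list these monomials below and expand them by \eqref{EqRules1} and \eqref{EqRules2}. In each case
the stated relations among the $A_i$ show that only the listed combinations occur in $\sum A_ir_i$,
and adding them up gives $n_d$. When $d=1$ or $4$, we replace $1$ by $\frac12(1/x+1/y+1/z)$ in the sum.

\smallskip
For $d=0$ we have $A_6=-A_8$ and $A_7=A_3+A_8$, and
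\begin{gather*}
r_1=-\bx^2\by/x=xy-y+z-v,\qquad r_2=-\bx/x=x-y+z+u-v,\qquad r_4=x/\bz=x-y+z-v,\\
r_5=\bx\by/y=z-y-v,\qquad r_3+r_7=-\bx\by/x=-y-v,\qquad r_7+r_8-r_6=y.
\end{gather*}

For $d=1$ we have $A_2=A_4=-A_5$ and $A_3=A_7$, and
\begin{gather*}
r_1=\bx/x=1/x-1,\qquad r_2+r_4-r_5=y/\bz=1/x+u,\\
r_3+r_7=-\bx\by/y-x\by/y=1-1/y,\qquad r_6=-x/\bz=1/x+u-1.
\end{gather*}

For $d=3$ we have $A_1=-A_2=A_6$ and $A_4=A_1+A_5$, and
\begin{gather*}
r_1=-y\bx^2\by/x=(z+xy)(y-y/x)=z+xy+xy^2,\qquad r_3=\bx\by=z+xy,\qquad r_7=-y,\\
r_6+(r_4-r_2)=\bx^2\by^2/z-xy^2\by/z=z+2xy-xy^2,\qquad r_4+r_5=\by=x+z.
\end{gather*}

For $d=4$ we have $A_5=-A_1$, $A_6=-A_4$, and $A_3=A_4-A_1$, and
\begin{gather*}
r_1-r_5-r_3=-y/x=1+v-1/x,\qquad r_4-r_6+r_3=-\by/x=-1-v,\\
r_2=-v,\qquad r_7=\by/y=1/y-1.
\end{gather*}

For $d=5$ we have $A_4=-A_1$ and $A_3=-A_2$, and
\begin{gather*}
r_5=yz/x=2yz-y-z,\qquad r_6=-\by z=yz-z,\qquad r_2-r_3=yz^2/x+\by z^2=yz^2-yz,\\
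r_1-r_4=-\bx y^2z^2/x^2-\by\bz z^2/x=r_5(\bx-yz)-r_5(xz-x-yz)=r_5-yz^2,\\
r_7=-z\by^2\bz/y=x+yz+yz^2.
\end{gather*}
The last equation is the image under $\sigma$ of the first equation for $d=3$.

\smallskip
For $d=6$ we have $A_4=-A_1$ and $A_5=A_7=-A_3$, and
\begin{gather*}
r_1=\bx z^2=z^2-xz^2,\qquad r_4=-xz^2/y=xz+z^2-2xz^2,\qquad r_2=z^2/\by=z-y-2xz,\\
(r_3-r_5)-r_7=-x\by\bz+xz\bx\by/y=-x^2-xyz+x^2z-r_4=xz-x-z+xz^2,\\
r_6=\bx z=z-xz,\qquad r_8=xz^2.
\end{gather*}

This leaves $d=2$, where there are three more products. With $p=z/y$ we have
\begin{gather*}
r_1=\bx z/x=z-1-p,\qquad r_2=-z\bx\by/y=xz-x-p,\qquad r_3=-p,\\
r_4=xz\by/y^2=2xz-x-z+1-1/y,\qquad r_5=z^2,\\
r_6=-\bx\by/y=-x-p,\qquad r_7=z,\qquad r_8=\bx\by=z+xy.
\end{gather*}
Using $w=1/y-1-p$ and $1/z=2-1/x-1/y$ in $n_2$, we find that
\begin{equation}\label{EqR2}
\sum_{i=1}^8A_ir_i=n_2+\tfrac12A(1,-1,1)W,\qquad W=4/x+3p+8-9x-14z+4xz-4xy+2z^2.
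\end{equation}
The three other products contribute $\frac12A(1,-1,1)\eta^3M/(F_2F_3)$ to $q^2R_2(q^7)$, where
$M=M_1+2M_2-4M_3$ and
\[
M_1=\frac{F_2F_3^4F_4^2F_5}{F_1^3F_6^3F_7^2}=-\frac{y\by z^2}{x\bx}=\frac{\by z}{1-2x},\qquad
\frac{M_2}{M_1}=\frac{F_2F_4F_6^2}{F_3^2F_5F_7}=1+\frac{xy}{\by},\qquad
\frac{M_3}{M_2}=\frac{F_2F_5^2}{F_3^2F_6}=-\frac{\bx y}{xz}.
\]
The middle equation uses $F_3F_5(F_3F_7-F_1^2)=F_2F_4F_6^2$, which is the image under $\sigma$ of the
last of the five relations above. Thus
\begin{align*}
(1-2x)M&=\by z+2(\by+xy)(z+2\bx y/x)=3\by z+2xyz+4\bx(y^2+2yz-z)\\
&=(1-2x)(4y-z-yz-2xy)+2(xy+yz+zx-2xyz),
\end{align*}
where the last step uses only $x=1-y-z$. So $M=4y-z-yz-2xy$, and
\[
M/x=4/x+5p+1-y-9z-2yz,\qquad \bx M/y=4-p-7x-2z+3xz+2x^2.
\]
With $x+y+z=1$ this gives $(1/x+2\bx/y)M=W$. By \eqref{EqU},
\[
\frac{\eta^3}{F_2F_3}=-\Omega B_2\frac{\sigma^2K}{x}=-\Omega B_2\Big(\frac1x+\frac{2\bx}{y}\Big).
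\]
The three products therefore contribute $-\frac12A(1,-1,1)\Omega B_2W$. By \eqref{EqR2}, the products
in $q^2R_2(q^7)$ add up to $\Omega B_2n_2$. This proves Theorem \ref{TheoremMain}. \qed

\end{document}
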